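\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\def\T{\mathbb T}
\def\D{\mathbb D}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\sm{\mathcal N^+}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\cM{\mathcal M}
\def\ov{\overline}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Toeplitz kernels and recurrent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to the symbol of a Toeplitz operator an electrical network on a tree of dyadic arcs, and show that the operator is injective whenever the network is recurrent. For a class of symbols containing all those which give a Fredholm operator on some $H^p$, $1<p<\infty$, we obtain the dimension of the kernel in $H^2$. This decides the existence of geodesics between the corresponding subspaces in the Grassmann manifold of $L^2$. In particular, we characterize the exposed points of the unit ball of $H^1$ whose modulus is an $A_\infty$ weight, and we prove Sarason's conjecture for such functions. We also show that the Toeplitz order of inner functions is given by multipliers between model spaces.
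\end{abstract}

\section{Introduction}

Let $H^2$ be the Hardy space of the unit circle $\T$. The injectivity problem asks for which $\varphi\in L^\infty$ the Toeplitz operator $T_\varphi$ has trivial kernel. Andruchow, Chiumiento and Larotonda \cite{acl} found its geometric meaning: for unimodular $\varphi,\psi$, a geodesic of the Grassmann manifold of $L^2$ joins $\varphi H^2$ and $\psi H^2$ exactly when $T_{\varphi\ov\psi}$ and its adjoint are injective. The aim of this paper is to give a metric criterion for injectivity.

To describe it, write a unimodular symbol as $\varphi=\ov g/g$, where $g$ is outer and $b=\log|g|^2$ belongs to $BMO$; this is always possible. Starting from the whole circle, select the maximal dyadic arcs on which the mean of $b$ has changed by more than $1$, and repeat the selection inside each of them. The selected arcs form a tree. We give the edge above an arc $Q$ the conductance
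$$
c(Q)=|Q|\,e^{-b_Q},
$$
where $b_Q$ is the mean of $b$ on $Q$. We will prove that \emph{$T_\varphi$ is injective if this network is recurrent, and that the converse holds if $|g|^2$ is a Muckenhoupt $A_\infty$ weight}. More generally, we compute the dimension of the kernel whenever, near each point of the circle, either $|g|^2$ or $|g|^{-2}$ is an $A_\infty$ weight.

Invertibility of Toeplitz operators is governed by the $A_2$ condition, but no comparable test has been available for injectivity. Early results are due to Clark \cite{clark} and to Lee and Sarason \cite{ls}. The Beurling--Malliavin theory of Makarov and Poltoratski \cite{mp} gives criteria, up to an arbitrarily small gap, for symbols which are smooth away from one point. When $g\in H^2$, the injectivity of $T_{\ov g/g}$ means that $g^2$, once normalized, is an exposed point of the unit ball of $H^1$. It also means that the stationary process with spectral density $|g|^2$ is completely nondeterministic \cite{bjh}. The description of these functions is a problem going back to de Leeuw and Rudin \cite{dlr}; see the survey \cite{hm}. The classical sufficient conditions, such as $1/g\in H^2$, are not necessary. Sarason \cite{sarason} conjectured that an outer function $f$ of norm one fails to be exposed only if $f/(1-\theta)^2\in H^1$ for a nonconstant inner function $\theta$. Inoue \cite{inoue} disproved this in general (see also \cite{p1}).

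Our criterion leaves no gap and allows singularities on arbitrary sets. As far as we know, it is the first metric characterization of exposed points among functions with $A_\infty$ modulus, and it shows that Sarason's conjecture is true for them. For an arbitrary outer function we obtain only a sufficient condition, so the general problem remains open.

The paper is organized as follows. Section 2 fixes the notation and collects the classical facts we use. In Section 3 we construct the tree and prove, for every symbol, that the elements of the kernel can be singular only where the tree is transient (Theorem \ref{removable}).

In Section 4 we turn currents in the tree into elements of the kernel. This gives the dimension formula (Theorem \ref{main}), the criterion for geodesics, and the description of exposed points (Theorem \ref{exposed}). We then give examples in which the answer is a Riesz capacity.

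Section 5 concerns shift-invariant subspaces of $H^2$, where the preceding hypothesis need not hold. There we compare two injectivity problems with each other. We prove that Poltoratski's Toeplitz order \cite{p2} coincides with the existence of a nonzero multiplier between model spaces (Theorem \ref{order}).

\section{Background}

Lebesgue measure on $\T$ is normalized and denoted by $|\cdot|$. For an arc $I$, we write $\langle f\rangle_I$ for the mean of $f$ on $I$, and $tI$ for the concentric arc of length $t|I|$ (or $\T$ if $t|I|\geq1$). Dyadic arcs are half-open, and $\T$ is one of them. The Poisson integral and the conjugate function are $Pf$ and $\tilde f$. The maximal function of a positive measure is $M\sigma(\xi)=\sup\sigma(I)/|I|$, over open arcs containing $\xi$, and $M^d$ is its dyadic version. The letter $C$ stands for constants that may depend on the symbol and the weights, but not on arcs or points.

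The Smirnov class $\sm$ is an algebra, it is stable under division by outer functions, and $\sm\cap L^p=H^p$. We refer to \cite{garnett} for this and for the following facts. First, $P|f|(r\xi)\leq C\,Mf(\xi)$. Second, if $b\in BMO$ and $b_I=\langle b\rangle_I$, then $|b_I-b_J|\leq C$ when $I\subset J$ and $|J|\leq 2|I|$, and
\begin{equation}\label{bmo}
P(|b-b_I|)(r\xi)\leq C\qquad\text{for }\xi\in 3I,\quad |I|/2\leq 1-r\leq |I|.
\end{equation}
Consequently $|Pb(z)|\leq C\log\frac{2}{1-|z|}$.

A weight $w$ belongs to $A_\infty$ if $\langle w\rangle_I\leq C\exp\langle\log w\rangle_I$ for all arcs $I$. Such a weight is integrable and doubling, and $\log w\in BMO$. We shall need the inequality of Coifman and Fefferman \cite{cf}: for $w\in A_\infty$ and smooth $u$,
\begin{equation}\label{coifman}
\int_\T|\tilde u|^2w\leq C\int_\T(Mu)^2w .
\end{equation}

\medskip
\noindent\textbf{Toeplitz kernels.}
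A function $f\in H^2$ lies in $\ker T_\varphi$ if and only if $\ov{z\varphi f}\in H^2$. If $\varphi\neq0$ and the kernel is nontrivial, then $\log|\varphi|\in L^1$. Dividing $\varphi$ by the conjugate of the outer function with modulus $|\varphi|$ does not change the kernel. Hence it suffices to consider unimodular symbols. If $\varphi=e^{i\gamma}$ with $\gamma$ real and bounded, then $g=e^{(\tilde\gamma-i\gamma)/2}$ is outer, $\varphi=\ov g/g$, and $\log|g|^2=\tilde\gamma\in BMO$.

It is convenient to allow a power of $z$ as well. Throughout Sections 3 and 4,
\begin{equation}\label{symbol}
\varphi=z^\kappa\,\ov g/g,\qquad \kappa\in\Z,\qquad g\text{ outer},\qquad b=\log|g|^2\in BMO .
\end{equation}
We do not assume that $g\in H^2$.

\begin{lem}\label{kernel}
Put $\ell=-\kappa-1$. Then $\ker T_\varphi=g\cR$, where
$$
\cR=\{\,R\in\sm\,:\,z^\ell\ov R\in\sm,\ gR\in L^2\,\}.
$$
The space $\cR$ is spanned by its elements satisfying $R=z^\ell\ov R$. Moreover, whether $\ker T_\varphi$ is infinite dimensional does not depend on $\kappa$.
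\end{lem}
\begin{proof}
If $f=gR$, then $\ov{z\varphi f}=gz^\ell\ov R$, which gives the first assertion. The map $R\mapsto z^\ell\ov R$ is an antilinear involution of $\cR$, which gives the second. Finally, $z\ker T_{z\varphi}=\{f\in\ker T_\varphi:f(0)=0\}$ has codimension at most one in $\ker T_\varphi$.
\end{proof}

\section{The tree of a symbol}

The \emph{children} of a dyadic arc $Q$ are the maximal dyadic arcs $Q'\subset Q$ such that $|b_{Q'}-b_Q|>1$. They form a set $\ch(Q)$, which may be empty or infinite. Let $\cS_0=\{\T\}$, let $\cS_{n+1}$ consist of the children of the arcs in $\cS_n$, and put $\cS=\bigcup_n\cS_n$. This is the usual stopping time construction for a function in $BMO$ (cf. \cite[Ch. VI]{garnett}). Recall that $c(Q)=|Q|e^{-b_Q}$.

\begin{lem}\label{packing}
The following assertions hold.
\begin{enumerate}
\item[i)] If $Q'\in\ch(Q)$, then $|Q'|\leq|Q|/2$ and $|b_{Q'}-b_Q|\leq C$. If a dyadic arc $J\subset Q$ lies in no child of $Q$, then $|b_J-b_Q|\leq1$.
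\item[ii)] For every measurable $U\geq0$, we have $\sum_{Q\in\cS}|Q|(\inf_QU)^2\leq C\int_\T U^2$.
\end{enumerate}
In particular, $\sum_{Q\in\cS}|Q|<\infty$ and $\sum_{Q'\in\ch(Q)}c(Q')\leq C\,c(Q)$.
\end{lem}
\begin{proof}
$i)$ The second statement follows from the definition. The first follows by applying the second to the dyadic arc of twice the length containing $Q'$.

$ii)$ Let $h_Q$ equal $b_{Q'}-b_Q$ on each child $Q'$ of $Q$, equal $b-b_Q$ on the rest of $Q$, and vanish outside $Q$. It has mean zero and is constant on each child. Hence the functions $h_Q$, $Q\in\cS$, are orthogonal. Also $\int bh_Q=\|h_Q\|_2^2\geq\sum_{Q'\in\ch(Q)}|Q'|$. By Bessel's inequality, for $Q_0\in\cS$,
$$
\sum_{Q\in\cS,\ Q\subset Q_0}|Q|\leq|Q_0|+\int_{Q_0}|b-b_{Q_0}|^2\leq C|Q_0| .
$$
Applying this to the maximal arcs of $\cS$ contained in $\{U>t\}$, we find that the arcs with $\inf_QU>t$ have total length at most $C|\{U>t\}|$. It remains to integrate against $2t\,dt$.
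\end{proof}

\subsection{Capacity}

The rules for conductances in series and in parallel lead to the recursion
\begin{equation}\label{recursion}
\capa_0(Q)=c(Q),\qquad
\frac1{\capa_{n+1}(Q)}=\frac1{c(Q)}+\frac1{\sum_{Q'\in\ch(Q)}\capa_n(Q')},
\end{equation}
with $1/0=\infty$. By induction, $\capa_n(Q)$ decreases with $n$; let $\capa(Q)$ be its limit. By dominated convergence, the second identity in (\ref{recursion}) also holds for $\capa$.

An arc $Q\in\cS$ is \emph{transient} if $\capa(Q)>0$. We say that $b$ is \emph{transient} if $\T$ is, and \emph{recurrent} otherwise. These terms have their usual meaning for the random walk with conductances $c(Q)$, although we shall not use the walk. The \emph{transient set} of $b$ is the closed set
$$
\Sigma(b)=\{\,\zeta\in\T\,:\,\text{every neighbourhood of $\zeta$ contains a transient arc}\,\}.
$$
An arc is transient if and only if one of its children is. Therefore $b$ is recurrent if and only if $\Sigma(b)=\emptyset$.

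The next two lemmas are forms of standard facts on networks \cite[Ch. 2]{lp}. We include the proofs because our tree need not be locally finite. An \emph{$n$-cut of $Q$} is a family of disjoint arcs of $\cS$, contained in $Q$, such that every arc $n$ generations below $Q$ is contained in one of them.

\begin{lem}\label{cuts}
Let $a:\cS\to(0,\infty)$, and suppose that $E(Q)=\sum_{Q'\in\cS,\,Q'\subset Q}a(Q')^2/c(Q')$ is finite. For every $n\geq 0$ there is an $n$-cut $\Pi$ of $Q$ with
$$
\sum_{Q'\in\Pi}a(Q')\leq\big(\capa_n(Q)\,E(Q)\big)^{1/2}.
$$
\end{lem}
\begin{proof}
For $n=0$ take $\Pi=\{Q\}$. Suppose that $n$-cuts of the children have been chosen, and let $s$ be the sum of $a$ over their union. By the Cauchy--Schwarz inequality, $s^2\leq\sum\capa_n(Q')\sum E(Q')$, the sums being over $\ch(Q)$. Both this union and $\{Q\}$ are $(n+1)$-cuts of $Q$, so one of them has sum $t=\min\{s,a(Q)\}$. If $t>0$, then
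$$
\frac{t^2}{\capa_{n+1}(Q)}\leq\frac{a(Q)^2}{c(Q)}+\frac{s^2}{\sum\capa_n(Q')}\leq E(Q).\qedhere
$$
\end{proof}

\begin{lem}\label{flows}
Let $Q_0$ be transient. There is a function $\mu\geq0$ on $\{Q\in\cS:Q\subset Q_0\}$ such that
$$
\mu(Q_0)=1,\qquad\mu(Q)=\sum_{Q'\in\ch(Q)}\mu(Q'),\qquad\sum_Q\frac{\mu(Q)^2}{c(Q)}<\infty .
$$
In particular, $e^{-b}$ is not integrable on $Q_0$.
\end{lem}
\begin{proof}
Distribute $\mu(Q)$ among the children of $Q$ in proportion to their capacities. This is possible, since $\mu(Q)>0$ occurs only for transient $Q$. The recursion for $\capa$ gives
$$
\frac{\mu(Q)^2}{\capa(Q)}=\frac{\mu(Q)^2}{c(Q)}+\sum_{Q'\in\ch(Q)}\frac{\mu(Q')^2}{\capa(Q')},
$$
where terms with $\mu=0$ are omitted. Summing over generations, we get $\sum\mu^2/c\leq1/\capa(Q_0)$.

By Jensen's inequality, $c(Q)\leq\int_Qe^{-b}$. The sum of $\mu$ over any generation is $1$. Thus, by the Cauchy--Schwarz inequality, each generation contributes at least $(\int_{Q_0}e^{-b})^{-1}$ to the convergent series $\sum\mu^2/c$. This proves the last assertion.
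\end{proof}

\subsection{Removable singularities}

The following result holds for all symbols. Its proof adapts the classical use of the maximum principle in sawtooth regions.

\begin{teo}\label{removable}
Let $\varphi$ be as in (\ref{symbol}) and let $f\in\ker T_\varphi$. Then $R=f/g$ extends to an analytic function on $\C\setminus\Sigma(b)$, and $R(z)=O(|z|^{-\kappa-1})$ at infinity. If $\Sigma(b)$ is finite, then $R$ is rational.
\end{teo}
\begin{proof}
By Lemma \ref{kernel} we can assume that $R=z^\ell\ov R\neq0$ on $\T$. Put $U=M(Mf)\in L^2$, and for each arc $I$ set
$$
a(I)=|I|\,e^{-b_I/2}\inf_IU>0 .
$$
Lemma \ref{packing} gives
\begin{equation}\label{finite}
\sum_{Q\in\cS}\frac{a(Q)^2}{c(Q)}=\sum_{Q\in\cS}|Q|(\inf_QU)^2<\infty .
\end{equation}

\smallskip
\noindent\emph{Step 1.} Let $|I|\leq1/10$. We claim that there is a closed arc $I^*$, with $I\subset I^*\subset3I$ and endpoints outside $I$, such that the box
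$$
S(I)=\{\,r\xi\,:\,\xi\in I^*,\ 1-|I|\leq r<1\,\}
$$
satisfies
\begin{equation}\label{wall}
|R|\leq C\,a(I)/|I|\qquad\text{on }\D\cap\partial S(I).
\end{equation}
Put $\beta=|b-b_I|\mathbf 1_{5I}$. Then $\int\beta\leq C|I|$, and $\langle Mf\rangle_{3I}\leq\inf_IU$. By the weak type inequality for $M$ and Chebyshev's inequality, each component of $3I\setminus I$ contains a point $\xi$ with
$$
M\beta(\xi)\leq C,\qquad Mf(\xi)\leq C\inf_IU .
$$
Take these two points as the endpoints of $I^*$. For such a $\xi$ and $r\geq1-|I|$, the Poisson kernel of $r\xi$ is dominated outside $5I$ by a constant times that of $(1-|I|)\xi$. So (\ref{bmo}) yields $|Pb(r\xi)-b_I|\leq C\,M\beta(\xi)+C\leq C$. Also $|f(r\xi)|\leq C\inf_IU$.

On the remaining side of the box, where $r=1-|I|$, we have $|Pb-b_I|\leq C$ by (\ref{bmo}), and $|f|\leq P|f|\leq C\inf_IMf\leq C\inf_IU$. Since $|R|=|f|e^{-Pb/2}$, the claim follows.

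\smallskip
\noindent\emph{Step 2.} Let $\zeta\notin\Sigma(b)$. Choose an open arc $I_0$ centered at $\zeta$, with $|I_0|\leq1/10$, such that $6I_0$ contains no transient arc. Fix a branch of $z^{-\ell/2}$ near the box $B=S(I_0)$, and put
$$
v=\operatorname{Im}(z^{-\ell/2}R).
$$
This function is harmonic near $B$, it satisfies $|v|\leq C|R|$, and its radial limits vanish a.e. on $I_0^*$. The function $P\mathbf 1_{\T\setminus I_0}$ is bounded below on $\D\cap\partial B$. By (\ref{wall}), a fixed positive multiple $h$ of it satisfies $|v|\leq h$ on $\D\cap\partial B$. We shall prove that $|v|\leq h$ in all of $B$.

Fix $k$ with $2^{-k}\leq|I_0|$, and let $\mathcal F$ be the family of arcs in $\cS_k$ which meet $I_0^*$. They lie in $6I_0$, so they have capacity zero. Since $\capa_n\leq c$ and $\sum_{Q\in\cS_k}c(Q)<\infty$, we get $\sum_{Q\in\mathcal F}\capa_n(Q)\to0$. Let $\Pi_n$ be the union of the $n$-cuts of the arcs of $\mathcal F$ given by Lemma \ref{cuts}. By (\ref{finite}) and the Cauchy--Schwarz inequality,
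\begin{equation}\label{small}
\sum_{Q\in\Pi_n}a(Q)\longrightarrow0 .
\end{equation}
Define
$$
h_n=K\sum_{Q\in\Pi_n}\frac{a(Q)}{|Q|}\,P\mathbf 1_{5Q}.
$$
As $P\mathbf 1_{5Q}$ is bounded below on $S(Q)$, by (\ref{wall}) we can choose $K$, independent of $n$, so that $|v|\leq h_n$ on $B\cap\partial S(Q)$ for all $Q\in\Pi_n$. The functions $h_n$ are nonnegative and harmonic, and $h_n(0)\to0$ by (\ref{small}). Hence $h_n\to0$ pointwise in $\D$.

\smallskip
\noindent\emph{Step 3.} The boxes $S(Q)$, $Q\in\Pi_n$, are closed in $\D$ and form a locally finite family there. Let $\Omega_n$ be the open set obtained by removing them from the interior of $B$. Put
$$
u=\max\{\,|v|-h-h_n,\,0\,\}\ \text{ in }\Omega_n,\qquad u=0\ \text{ in }\D\setminus\Omega_n .
$$
Since $|v|\leq h+h_n$ on $\D\cap\partial\Omega_n$, the function $u$ is continuous and subharmonic in $\D$.

Let $z=r\xi\in\Omega_n$, and let $J$ be the dyadic arc with $\xi\in J$ and $|J|/2<1-r\leq|J|$. Suppose that $J$ were contained in an arc of $\cS_{k+n}$. The ancestor of that arc in $\cS_k$ would belong to $\mathcal F$, so $J$ would lie in some $Q\in\Pi_n$. Then $z\in S(Q)$, which is impossible. Lemma \ref{packing} $i)$ now gives $|b_J-b_\T|\leq C(k+n)$. By (\ref{bmo}), $|g|$ is bounded below on $\Omega_n$ by a positive constant depending on $n$. Therefore
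$$
u(r\xi)\leq C_n\,Mf(\xi)\qquad\text{for all }r\xi\in\D .
$$
The radial limits of $u$ vanish a.e., so its means over the circles $|z|=r$ tend to zero as $r\to1$. These means increase with $r$, and hence $u\equiv0$. That is, $|v|\leq h+h_n$ in $\Omega_n$.

A given point of $\D$ can lie in $S(Q)$ for only finitely many dyadic arcs $Q$, and each has $a(Q)>0$. By (\ref{small}), every interior point of $B$ belongs to $\Omega_n$ for large $n$. Letting $n\to\infty$, we obtain $|v|\leq h$ in $B$.

\smallskip
\noindent\emph{Step 4.} The function $h$ tends to zero at every point of $I_0$. By the reflection principle, $R$ continues analytically across $I_0$, and the continuation is $z^\ell\,\ov{R(1/\ov z)}$. This proves the first assertion.

The bounds $|f(z)|\leq C(1-|z|)^{-1/2}$ and $|Pb(z)|\leq C\log\frac2{1-|z|}$ show that $|R(z)|\leq C\big|1-|z|\big|^{-A}$ near $\T$, for some $A>0$. Let $\zeta$ be an isolated point of $\Sigma(b)$ and let $z$ be close to $\ze$. The mean of $-\log\big|1-|\eta|\big|$ over a small disk of radius $\rho$ is at most $\log(1/\rho)+C$. Applying the sub-mean value inequality for $\log|R|$ on the disk of center $z$ and radius $|z-\zeta|/2$, we get $|R(z)|\leq C|z-\zeta|^{-A}$. Thus $\zeta$ is at worst a pole, and the last assertion follows.
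\end{proof}

For $\kappa=0$ and $\Sigma(b)=\emptyset$, Liouville's theorem gives the following.

\begin{coro}\label{injective}
If $g$ is outer and $\log|g|^2\in BMO$ is recurrent, then $T_{\ov g/g}$ is injective.
\end{coro}

\begin{rem}
The converse needs some hypothesis on $g$. If $g=i(1-z)/(1+z)$, then $\ov g/g=1$. However, $b$ is transient, by Theorem \ref{removable} applied to $f=1$ and $\kappa=-1$.
\end{rem}

\section{The dimension of the kernel}

We now construct elements of the kernel from transient arcs. For a finite positive measure $\sigma$, let
$$
H_\sigma(z)=\int_\T\frac{\xi+z}{\xi-z}\,d\sigma(\xi).
$$
Then $H_\sigma\in\sm$. If $\sigma$ is singular, the boundary values of $H_\sigma$ are purely imaginary a.e.

\begin{prop}\label{measure}
Let $Q_0\in\cS$ be transient, and suppose that $e^b$ coincides on $Q_0$ with a weight $w\in A_\infty$. Then there is a singular probability measure $\sigma$, supported on the closure of $Q_0$, such that $M\sigma\in L^2(w)$.
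\end{prop}
\begin{proof}
Take $\mu$ from Lemma \ref{flows}. Let $f_n=\sum\mu(Q)\mathbf 1_Q/|Q|$, summed over the $n$-th generation below $Q_0$. These are probability densities. Let $\sigma$ be the weak-$*$ limit of a subsequence.

Given $n$ and $\epsilon>0$, finitely many arcs of the $n$-th generation carry $\mu$-mass at least $1-\epsilon$. Their closed union $X$ satisfies $\int_Xf_j\geq1-\epsilon$ for all $j\geq n$, so $\sigma(X)\geq1-\epsilon$. The total length of the $n$-th generation tends to zero by Lemma \ref{packing}. Hence $\sigma$ is singular.

For $Q\in\cS$ with $Q\subset Q_0$, put $u_Q=\sum_{Q'\in\ch(Q)}\mu(Q')\mathbf 1_{Q'}/|Q'|$. Let $V_Q(\xi)$ be the supremum of $\langle u_Q\rangle_J$ over the dyadic arcs $J$ with $\xi\in J\subset Q$ which lie in no child of $Q$. Put $V_Q=0$ outside $Q$. Each such $J$ satisfies
$$
w(J)\leq C|J|e^{b_J}\leq C|J|e^{b_Q}.
$$
The set $\{V_Q>t\}$ is a disjoint union of arcs of this kind. Therefore $w\{V_Q>t\}\leq Ce^{b_Q}|\{M^du_Q>t\}|$, and
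\begin{equation}\label{corona}
\int V_Q^2\,w\leq Ce^{b_Q}\int u_Q^2\leq C\sum_{Q'\in\ch(Q)}\frac{\mu(Q')^2}{c(Q')} .
\end{equation}

Let $J\subset Q_0$ be dyadic, and let $Q$ be the smallest arc containing $J$ among the generations $0,\dots,n$ below $Q_0$. If $Q$ is not in generation $n$, each child of $Q$ is contained in $J$ or disjoint from it, and so $\langle f_n\rangle_J=\langle u_Q\rangle_J$. If $Q$ is in generation $n$, then $\langle f_n\rangle_J=\langle u_Q\rangle_Q$. It follows that
$$
(M^df_n)^2\leq|Q_0|^{-2}+\sum_QV_Q^2 .
$$
By (\ref{corona}) and Lemma \ref{flows}, the sequence $M^df_n$ is bounded in $L^2(w)$.

The set $\{Mf_n>4t\}$ is covered by the arcs $3J$, where $J$ runs over the maximal dyadic arcs in $\{M^df_n>t\}$. Since $w$ is doubling, $Mf_n$ is also bounded in $L^2(w)$. Finally, $M\sigma\leq\liminf Mf_n$ along the subsequence, and Fatou's lemma applies.
\end{proof}

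\begin{lem}\label{herglotz}
If $w\in A_\infty$ and $M\sigma\in L^2(w)$, then $H_\sigma\in L^2(w)$.
\end{lem}
\begin{proof}
Put $u_r(\xi)=P\sigma(r\xi)$. If $\xi\in I$ and $s=1-|I|$, then $\mathbf 1_I/|I|$ is at most a constant times the Poisson kernel of $s\xi$. Hence $\langle u_r\rangle_I\leq C\,P\sigma(rs\xi)\leq C\,M\sigma(\xi)$, that is, $Mu_r\leq C\,M\sigma$. By (\ref{coifman}), the functions $H_\sigma(r\,\cdot)=u_r+i\tilde u_r$ are bounded in $L^2(w)$. Now let $r\to1$.
\end{proof}

We call $b$ \emph{tame} if every point of $\T$ has a neighbourhood on which $e^b$ or $e^{-b}$ coincides with an $A_\infty$ weight. To count zeros and poles, set
$$
n(\zeta)=\sup\{\,n\in\Z\,:\,|z-\zeta|^{-2n}e^b\text{ is integrable near }\zeta\,\},
\qquad\nu(b)=\sum_{\zeta\in\T}n(\zeta).
$$
Here $\sup\emptyset=-\infty$, and we put $\nu(b)=-\infty$ whenever the negative terms have an infinite sum. Note that $Z=\{\zeta:n(\zeta)<0\}$ is the closed set of points near which $e^b$ is not integrable.

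\begin{teo}\label{main}
Let $\varphi=z^\kappa\ov g/g$ be as in (\ref{symbol}). The following assertions hold.
\begin{enumerate}
\item[i)] If $\Sigma(b)$ is finite, then $\dim\ker T_\varphi=\max\{\nu(b)-\kappa,\,0\}$.
\item[ii)] If $\Sigma(b)$ is infinite and $b$ is tame, then $\ker T_\varphi=\{0\}$ when $\nu(b)=-\infty$, and $\ker T_\varphi$ is infinite dimensional otherwise.
\end{enumerate}
\end{teo}
\begin{proof}
$i)$ By Theorem \ref{removable}, each $R\in\cR$ is rational, has its finite poles on $\T$, and is $O(|z|^\ell)$ at infinity. Conversely, every such function satisfies $R\in\sm$ and $z^\ell\ov R\in\sm$. For $R\neq0$, the remaining condition $gR\in L^2$ says that the order of $R$ at each $\zeta\in\T$ is at least $-n(\zeta)$.

If $\nu(b)=-\infty$, no nonzero rational function satisfies this. If $\nu(b)$ is finite, the solutions are the functions $p\prod_\zeta(z-\zeta)^{-n(\zeta)}$, where $p$ is a polynomial of degree at most $\ell+\nu(b)$. They form a space of dimension $\max\{\nu(b)-\kappa,0\}$. The same count, with finitely many poles at a time, covers $\nu(b)=+\infty$.

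\smallskip
$ii)$ By Lemma \ref{flows}, $e^{-b}$ is not integrable near any point of $\Sigma(b)$. Since $b$ is tame, $e^b$ coincides with an $A_\infty$ weight near each such point. In particular $Z\cap\Sigma(b)=\emptyset$.

Suppose that $\nu(b)=-\infty$, and let $R\in\cR$. By Theorem \ref{removable}, $R$ is analytic near the compact set $Z$. As $gR\in L^2$, it vanishes at each $\zeta\in Z$ to order at least $-n(\zeta)$. Thus $R$ has a zero of infinite order, or its zeros accumulate at a point of $Z$. Hence $R=0$.

Suppose that $\nu(b)>-\infty$. Then $p=\prod_{\zeta\in Z}(z-\zeta)^{-n(\zeta)}$ is a polynomial, and $pg\in H^2$. Given $N$, choose $N$ points of $\Sigma(b)$ and disjoint open arcs $I_1,\dots,I_N$ around them, such that $e^b$ coincides on $I_j$ with some $w_j\in A_\infty$. Each $I_j$ contains the closure of a transient arc. Proposition \ref{measure} and Lemma \ref{herglotz} give singular probability measures $\sigma_j$, compactly supported in $I_j$, with $H_{\sigma_j}\in L^2(w_j)$. Since $H_{\sigma_j}$ is bounded on $\T\setminus I_j$, we have $gpH_{\sigma_j}\in L^2$. Moreover,
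$$
z^{\deg p}\,\ov{pH_{\sigma_j}}=-(z^{\deg p}\,\ov p)\,H_{\sigma_j}\in\sm .
$$
Thus the functions $gpH_{\sigma_j}$ belong to the kernel corresponding to $\kappa=-\deg p-1$. They are linearly independent, because $H_{\sigma_j}$ is unbounded near the support of $\sigma_j$, where the other $H_{\sigma_i}$ are analytic. As $N$ is arbitrary, this kernel is infinite dimensional. Lemma \ref{kernel} gives the same conclusion for every $\kappa$.
\end{proof}

\begin{rem}
Let $\varphi$ be unimodular and suppose that $T_\varphi$ is Fredholm on $H^p$ for some $1<p<\infty$. Then $\varphi=z^\kappa\ov g/g$ with $g$ outer and $|g|^p\in A_p$ (see \cite[Ch. 5]{bs}). If $p\geq2$, it follows that $|g|^2\in A_\infty$. If $p\leq2$, then $|g|^{-q}\in A_q$ for the conjugate exponent $q\geq 2$, and so $|g|^{-2}\in A_\infty$. Hence Theorem \ref{main} solves the injectivity problem in $H^2$ for all these symbols.
\end{rem}

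Passing to the adjoint replaces $(b,\kappa)$ by $(-b,-\kappa)$ and preserves tameness. By the criterion of \cite[Section 3]{acl} recalled in the Introduction, Theorem \ref{main} therefore decides whether a geodesic exists in every tame case. We state the simplest instance.

\begin{coro}\label{geodesic}
Let $\varphi,\psi$ be unimodular functions with $\varphi\ov\psi=\ov g/g$, where $g$ is outer and $|g|^2\in A_\infty$. The following are equivalent.
\begin{enumerate}
\item[i)] The Grassmann manifold of $L^2$ contains a geodesic from $\varphi H^2$ to $\psi H^2$.
\item[ii)] $T_{\varphi\ov\psi}$ is injective.
\item[iii)] $\log|g|^2$ is recurrent.
\end{enumerate}
\end{coro}
\begin{proof}
Since $e^b$ is integrable, $-b$ is recurrent by Lemma \ref{flows}, and the adjoint is injective. So $i)$ and $ii)$ are equivalent. Corollary \ref{injective} gives $iii)\Rightarrow ii)$. If $b$ is transient, Proposition \ref{measure} and Lemma \ref{herglotz} give a singular probability measure $\sigma$ with $gH_\sigma\in H^2$. Then $R=H_\sigma+1$ is nonzero, and $\ov R=1-H_\sigma\in z\sm$. Hence $gR\in\ker T_{\ov g/g}$.
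\end{proof}

\subsection{Exposed points of $H^1$}

A function $f\in H^1$ of norm one is an exposed point of the unit ball if its positive multiples are the only nonzero functions in $H^1$ with the same argument a.e. Such a function is outer. An outer function $f=g^2$ of norm one is exposed if and only if $T_{\ov g/g}$ is injective \cite{bjh,sarason}.

\begin{teo}\label{exposed}
Let $f\in H^1$ be an outer function of norm one with $|f|\in A_\infty$. The following are equivalent.
\begin{enumerate}
\item[i)] $f$ is not an exposed point of the unit ball of $H^1$.
\item[ii)] $\log|f|$ is transient.
\item[iii)] There is a singular probability measure $\sigma$ with $\int_\T(M\sigma)^2|f|<\infty$.
\item[iv)] There is a nonconstant inner function $\theta$ with $f/(1-\theta)^2\in H^1$.
\end{enumerate}
\end{teo}
\begin{proof}
The implication $i)\Rightarrow ii)$ is Corollary \ref{injective}, and $ii)\Rightarrow iii)$ is Proposition \ref{measure}. Assume $iii)$, and write $H_\sigma=(1+\theta)/(1-\theta)$. Then $\theta$ is a nonconstant inner function. By Lemma \ref{herglotz}, $2/(1-\theta)=1+H_\sigma\in L^2(|f|)$, which gives $iv)$. Finally, under $iv)$, the function $-\theta f/(1-\theta)^2=f/|1-\theta|^2$ lies in $H^1$. It has the same argument as $f$ and is not a multiple of $f$.
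\end{proof}

Without the $A_\infty$ condition we still have a sufficient condition.

\begin{coro}
Let $f\in H^1$ be an outer function of norm one. If $|f|\geq e^b$ for some recurrent $b\in BMO$, then $f$ is exposed.
\end{coro}
\begin{proof}
Otherwise there is a nonzero $R\in\sm\cap L^2(|f|)$ with $\ov{zR}\in\sm$. If $g$ is outer and $|g|^2=e^b$, then $gR\in\ker T_{\ov g/g}$. This contradicts Corollary \ref{injective}.
\end{proof}

\subsection{Examples}

\begin{ejem}
The last argument in the proof of Lemma \ref{flows} shows that $b$ is recurrent whenever
$$
\sum_{n\geq0}\Big(\sum_{Q\in\cS_n}|Q|e^{-b_Q}\Big)^{-1}=\infty .
$$
This is the Nash-Williams test for our network. The classical condition $1/g\in H^2$ makes the inner sums bounded, whereas the test allows them to grow like $n\log n$.
\end{ejem}

\begin{ejem}
Let $E\subset\T$ be a nonempty closed \emph{porous} set: every arc $I$ contains an arc of length $\delta|I|$ disjoint from $E$, for a fixed $\delta>0$. Let $0<\alpha<1$, and let $f$ be the outer function of norm one whose modulus is a multiple of $w=\dist(\cdot,E)^\alpha$. Then \emph{$f$ is exposed if and only if $E$ has zero Riesz capacity}, in the sense that no probability measure on $E$ satisfies
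$$
\iint|\xi-\eta|^{\alpha-1}\,d\sigma(\xi)\,d\sigma(\eta)<\infty .
$$

Indeed, porosity gives $|\{\xi\in I:\dist(\xi,E)<t|I|\}|\leq Ct^\epsilon|I|$ for some $\epsilon>0$. Hence $|E|=0$. Also both $\langle w\rangle_I$ and $\exp\langle\log w\rangle_I$ are comparable to $(|I|+\dist(I,E))^\alpha$, so $w\in A_\infty$. A singular measure with $M\sigma\in L^2(w)$ must be carried by $E$, since $M\sigma$ is locally in $L^2$ off $E$. For $\sigma$ carried by $E$ we have
$$
\int(M\sigma)^2w\asymp\sum_{Q\text{ dyadic}}\sigma(3Q)^2|Q|^{\alpha-1}\asymp\iint|\xi-\eta|^{\alpha-1}\,d\sigma(\xi)\,d\sigma(\eta).
$$
The upper bound in the first relation follows from $(M\sigma)^2\leq C\sum_Q\sigma(3Q)^2|Q|^{-2}\mathbf 1_Q$. For the lower bound, choose in each $Q$ with $3Q\cap E\neq\emptyset$ a subarc whose length and distance to $E$ are comparable to $|Q|$; these subarcs have bounded overlap. The second relation is Fubini's theorem. Now apply Theorem \ref{exposed}.
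\end{ejem}

\begin{ejem}
In the previous example let $E$ be the middle-third Cantor set in an arc, of dimension $d=\log2/\log3$. The energy above can be finite exactly when $1-\alpha<d$. Put $f=g^2$ and $\varphi=\ov g/g$. By Corollary \ref{geodesic}, a geodesic joins $H^2$ and $\varphi H^2$ if and only if $\alpha\leq1-d$. This includes the endpoint $\alpha=1-d$, where $1/g\notin H^2$. For $1-d<\alpha<1$ the kernel of $T_\varphi$ is nontrivial, although $n(\zeta)=0$ for every $\zeta$. By Theorem \ref{main}, it is infinite dimensional.
\end{ejem}

\section{Shift-invariant subspaces of $H^2$}

For a unimodular function $\varphi$, put $K_\varphi=\ker T_{\ov\varphi}=H^2\cap(\varphi H^2)^\perp$. This is the model space when $\varphi$ is inner. The \emph{dominance set} of $\varphi$ is
$$
D(\varphi)=\{\,\theta\text{ inner}\,:\,\ker T_{\ov\varphi\theta}\neq\{0\}\,\}
=\{\,\theta\text{ inner}\,:\,\theta H^2\cap K_\varphi\neq\{0\}\,\}.
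$$
Two subspaces $\theta H^2$ and $\varphi H^2$, with $\theta,\varphi$ inner, fail to be joined by a geodesic exactly when $\theta\in D(\varphi)$ or $\varphi\in D(\theta)$.

Poltoratski \cite{p2} ordered the inner functions by inclusion of their dominance sets, and used this \emph{Toeplitz order} as a common setting for completeness and spectral problems (see also \cite[Lecture 13]{p3}). For meromorphic inner functions, he related the associated equivalence to the coincidence of de Branges spaces. Multipliers between model spaces and between Toeplitz kernels were studied in \cite{crofoot,fhr,cp}. A nonzero multiplier clearly gives an inclusion of dominance sets. We prove the converse, for arbitrary Toeplitz kernels.

For $F\in L^2$, write $F^\sharp=\varphi\ov{zF}$. Then $F\in H^2$ belongs to $K_\varphi$ if and only if $F^\sharp\in H^2$, and in this case $F^\sharp\in K_\varphi$. The next lemma is a Fejér--Riesz property, due to Dyakonov \cite{dyakonov} for model spaces.

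\begin{lem}\label{fejer}
Let $F_j\in K_\varphi$ satisfy $0<\sum_j\|F_j\|_2^2<\infty$. Then the outer function $F$ with $|F|^2=\sum_j|F_j|^2$ belongs to $K_\varphi$.
\end{lem}
\begin{proof}
We have $FF^\sharp=\ov z\varphi|F|^2=\sum_jF_jF_j^\sharp\in H^1$. Hence $F^\sharp\in\sm\cap L^2$.
\end{proof}

\begin{teo}\label{order}
Let $\varphi,\psi$ be unimodular functions with $K_\varphi\neq\{0\}$. The following are equivalent.
\begin{enumerate}
\item[i)] $D(\varphi)\subset D(\psi)$.
\item[ii)] Every subset of $\D$ which is a set of uniqueness for $K_\psi$ is a set of uniqueness for $K_\varphi$.
\item[iii)] There is a nonzero $m\in\sm$ such that $mK_\varphi\subset K_\psi$.
\end{enumerate}
Moreover, $D(\varphi)=D(\psi)$ if and only if $mK_\varphi=K_\psi$ for some nonzero $m\in\sm$.
\end{teo}
\begin{proof}
The implication $iii)\Rightarrow ii)$ is clear. Assume $ii)$, and let $\theta\in D(\varphi)$. By Frostman's theorem, there is $a\in\D$ such that $B=(\theta-a)/(1-\ov a\theta)$ is a Blaschke product with simple zeros, or a unimodular constant. We have $B=\theta\ov h/h$, where $h=1-\ov a\theta$ is invertible in $H^\infty$. Thus $B$ and $\theta$ belong to the same dominance sets. The zero set of $B$ is not a set of uniqueness for $K_\varphi$, hence not for $K_\psi$. So $B\in D(\psi)$, and $i)$ follows.

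We now prove $i)\Rightarrow iii)$. Consider the convex set
$$
\cM=\{\,m\in\sm\,:\,m(0)=1,\ \psi\ov\varphi\,\ov m\in\sm\,\},
$$
and put $\alpha(F)=\inf_{m\in\cM}\|mF\|_2^2$ for nonzero $F\in K_\varphi$.

We first show that $\alpha(F)<\infty$, using a maximal vector in the sense of \cite{cp}. By Lemma \ref{fejer} we can assume that $F$ is outer. Then $F^\sharp=\theta F$ for an inner function $\theta$, which belongs to $D(\varphi)\subset D(\psi)$. Hence there is a nonzero $h\in H^2$ with $\psi\,\ov{z\theta h}\in H^2$. We can replace $h$ by its outer factor, normalized so that $h(0)=F(0)$. Put $m=h/F$. Since $\ov\theta=z\ov\varphi F/\ov F$, we get
$$
\psi\ov\varphi\,\ov m\,F=\psi\,\ov{z\theta h}\in H^2 .
$$
Thus $m\in\cM$ and $mF\in L^2$.

Next, there is $A>0$ such that $\alpha(F)\leq A\|F\|_2^2$ for all nonzero $F\in K_\varphi$. Otherwise take unit vectors $F_j$ with $\alpha(F_j)>4^j$. Lemma \ref{fejer} gives $F\in K_\varphi$ with $|F|^2=\sum_j2^{-j}|F_j|^2$. Then $\alpha(F)\geq2^j$ for all $j$, a contradiction.

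A minimax argument now produces one multiplier for all $F$. Fix an outer unit vector $F_0\in K_\varphi$, and let $F_1,\dots,F_n$ be any unit vectors in $K_\varphi$. The set
$$
V=\{\,x\in\mathbb R^{n+1}\,:\,\text{some }m\in\cM\text{ satisfies }\|mF_j\|_2^2\leq x_j\text{ for }0\leq j\leq n\,\}
$$
is convex and stable under increasing the coordinates. It is nonempty by Lemma \ref{fejer} and the finiteness of $\alpha$. We claim that $(2A,\dots,2A)\in V$. If not, separation gives $t_j\geq0$ with $\sum t_j=1$ and $\sum t_jx_j\geq2A$ on $V$. Take $F\in K_\varphi$ with
$$
|F|^2=\sum_{j=0}^n\Big(t_j+\frac1{2n+2}\Big)|F_j|^2 .
$$
Then $\|F\|_2^2=3/2$, so some $m\in\cM$ satisfies $\|mF\|_2^2<2A$. The point with coordinates $x_j=\|mF_j\|_2^2$ lies in $V$ and satisfies $\sum t_jx_j<2A$. This proves the claim.

For each unit vector $F\in K_\varphi$, consider
$$
\cM_F=\{\,m\in\cM\,:\,\|mF_0\|_2^2\leq2A,\ \|mF\|_2^2\leq2A\,\}.
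$$
This is a bounded convex subset of $L^2(|F_0|^2)$. It is closed: the conditions $mF_0\in H^2$, $\psi\ov\varphi\,\ov mF_0\in H^2$ and $m(0)=1$ pass to limits, and Fatou's lemma applies to $\|mF\|_2$. So it is weakly compact. By the claim, these sets have the finite intersection property. Let $m$ belong to all of them. For $F\in K_\varphi$ we have $mF\in H^2$ and
$$
\psi\,\ov{zmF}=(\psi\ov\varphi\,\ov m)F^\sharp\in\sm\cap L^2 .
$$
Hence $mF\in K_\psi$, which proves $iii)$.

Finally, suppose that $D(\varphi)=D(\psi)$. There are nonzero multipliers $m_1$ from $K_\varphi$ to $K_\psi$ and $m_2$ from $K_\psi$ to $K_\varphi$. By the closed graph theorem, $q=m_1m_2$ acts boundedly on $K_\varphi$. So $\|q^kF_0\|_2$ grows at most geometrically in $k$, and $q\in H^\infty$. Also $\ov qF_0=(qF_0^\sharp)^\sharp\in H^2$, so $\ov q\in H^\infty$. Therefore $q$ is a nonzero constant, and $m_1K_\varphi=K_\psi$. Conversely, if $mK_\varphi=K_\psi$, then both spaces contain outer functions, so $m$ is outer. Thus $m$ and $1/m$ give the two inclusions.
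\end{proof}

In particular, a model space is determined, up to multiplication by an outer function, by its sets of uniqueness.

\end{document}
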